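# Graphs of bounded pathwidth as supertrees: enumeration and scaling limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotic number of labelled and of unlabelled graphs of pathwidth at most $k$, for every fixed $k$. The same formulas hold inside any addable minor-closed class, such as the planar graphs. Large connected graphs of this kind have a line segment as their Gromov–Hausdorff–Prokhorov scaling limit. We view the graphs as supertrees and rule out the dilute and convergent regimes of the associated Gibbs partition. The main ingredient applies to every minor-closed class that misses a tree: the generating series of its connected members, unless it is entire, diverges at least as fast as a simple pole.

## 1. Introduction and main results

Pathwidth measures how closely a graph resembles a path. Many hard algorithmic problems become tractable when it is bounded, and Robertson and Seymour [11] showed that a minor-closed class has bounded pathwidth precisely when it misses some tree. It is natural to ask how many graphs of pathwidth at most $k$ there are, and what a typical one looks like.

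A minor-closed class is *addable* if all its excluded minors are 2-connected. We count the class of all graphs as addable. A random labelled graph from a proper addable class has one component that contains all but a stochastically bounded number of the vertices [9], and under a subcriticality condition this component rescales to the Brownian tree [10].

Classes of bounded pathwidth are not addable. Bousquet-Mélou and Weller [2] began a classification of non-addable classes by the singularity of the generating series of their connected members. They proceeded by the exact enumeration of examples, one of which is the class of graphs of pathwidth at most one. The case of pathwidth at most two was treated only recently [15]. For general $k$, Baste, Noy and Sau [1] gave upper and lower bounds whose exponential growth rates differ. To our knowledge no asymptotic formula was known for any $k\ge 3$. The obstacle is that a graph has many path decompositions, and no structural description that would lead to an exact count is available.

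We solve this problem for all $k$. By the $n$th *count* of a class we mean one of two numbers. In the *labelled setting* it is the number of members with vertex set $\{1,\dots,n\}$, divided by $n!$. In the *unlabelled setting* it is the number of isomorphism types with $n$ vertices. Unless stated otherwise, all results and proofs apply to both settings, with constants that depend on the setting. For a class $\mathcal G$ we write $g_n$ for its counts and $c_n$ for the counts of its connected members, and we set $C(x)=\sum_n c_nx^n$.

**Theorem 1.1.** *Let $k\ge1$, let $\mathcal A$ be an addable minor-closed class, and let $\mathcal G$ be the class of graphs in $\mathcal A$ with pathwidth at most $k$. There are constants $a,b>0$ and $\rho,\theta\in(0,1)$ such that*
$$
c_n=a\rho^{-n}\bigl(1+O(\theta^n)\bigr)
\qquad\text{and}\qquad
g_n\sim b\,n^{-3/4}e^{2\sqrt{an}}\rho^{-n}.
$$

Taking for $\mathcal A$ the class of all graphs answers the counting question. We also determine the global shape. Let $\mathsf C_n$ be a uniform connected $n$-vertex member of $\mathcal G$, with graph distance $d_{\mathsf C_n}$ and uniform measure $\mu_{\mathsf C_n}$ on its vertices.

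**Theorem 1.2.** *In the situation of Theorem 1.1 there is a constant $\kappa>0$ such that*
$$
\bigl(\mathsf C_n,(\kappa n)^{-1}d_{\mathsf C_n},\mu_{\mathsf C_n}\bigr)\longrightarrow\bigl([0,1],|\cdot|,\mathrm{Leb}\bigr)
$$
*in probability with respect to the Gromov–Hausdorff–Prokhorov metric.*

Our setting resembles Stufler's treatment of Kemp's supertrees [12]. There a structure is split into a first level and the components attached to it. The generating series becomes a composition $V(W(x))$, the component sizes form a Gibbs partition, and the regime of this partition [13] dictates both the counting exponent and the limit shape. Kemp's trees fall into the dilute regime, where the components have infinite mean size and a Poisson–Dirichlet process appears.

We show that connected graphs of pathwidth $k$ also have a canonical two-level structure, with a path as the first level. In contrast to [12], the inner series $W$ is unknown, so the regime has to be identified indirectly. We do so by means of the following result, which settles one side of the classification in [2] for all classes that miss a tree.

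**Theorem 1.3.** *Let $\mathcal G$ be any minor-closed class that does not contain all trees, and suppose that $C$ has finite radius of convergence $\rho$. Then*
$$
\liminf_{M\to\infty}\frac1M\sum_{n\le M}c_n\rho^n>0 .
$$
*In particular, $\liminf_{x\uparrow\rho}(\rho-x)C(x)>0$. If $\mathcal G$ is also closed under disjoint unions, then $\liminf_n c_n/g_n=0$.*

Theorem 1.1 shows that the order of this bound is attained. Finally, we describe the components when connectivity is not imposed. Limit laws of this type were obtained in [2] for forests of paths and caterpillars.

**Theorem 1.4.** *In the labelled setting of Theorem 1.1, let $N_n$ be the number of components of a uniform $n$-vertex member of $\mathcal G$, and let $L_n$ be the size of its largest component. Then $N_n/\sqrt{an}\to1$ in probability, and for all real $y$*
$$
\mathbb P\Bigl(L_n\le\sqrt{n/a}\,\bigl(y+\tfrac12\log(an)\bigr)\Bigr)\to\exp(-e^{-y}).
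$$

Two further ideas in the proofs are classical. Cutting a long object into irreducible pieces, applying renewal theory and proving a mass gap is the strategy used for self-avoiding walks [8, Ch. 4]. The observation that three branches of pathwidth $k$ force pathwidth $k+1$ is familiar from the study of trees [3].

Section 3 sets up the composition scheme. We prove Theorem 1.3 in Section 4 and the other theorems in Section 5. Section 6 locates the results in the phase diagram.

### Notation

Graphs are finite and simple. The letters $c,K$ denote positive constants that may change from line to line. We write $F\preceq F'$ for coefficientwise inequality of power series. The generating series of a class is the power series whose coefficients are its counts. The two components left by deleting a bridge from a connected graph are the *sides* of the bridge.

## 2. Path decompositions and gluing

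A *path decomposition* of a graph is a sequence $(B_1,\dots,B_N)$ of vertex sets, called bags, such that each edge lies in some bag and each vertex lies in a non-empty set of consecutive bags. Its width is $\max_i|B_i|-1$. The pathwidth of a graph is the least width of a path decomposition. We use three elementary facts.

**(P1)** The bags that meet a connected subgraph are consecutive. Contracting a connected subgraph to a vertex, and making this substitution in the bags, does not increase the width.

**(P2)** Suppose that the width is at most $p$ and that $H$ is a subgraph of pathwidth $p$. Intersecting the bags with $H$ shows that some bag consists of $p+1$ vertices of $H$. We call it a *full bag* of $H$. By (P1), a connected subgraph disjoint from $H$ meets bags on only one side of this bag.

**(P3)** If the graph has $n>p$ vertices, then a decomposition of width at most $p$ can be made *smooth* without losing any vertex from the first or the last bag. This means that all bags have $p+1$ vertices and that consecutive bags share $p$ vertices. To achieve it, delete bags contained in a neighbouring bag, fill up small bags from their neighbours, and then interpolate by exchanging one vertex at a time.

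A smooth decomposition has $N=n-p$ bags. For $1\le i<N$ we put
$$
S_i=B_i\cap B_{i+1},\qquad X_i=(B_1\cup\dots\cup B_i)\setminus S_i,\qquad Y_i=(B_{i+1}\cup\dots\cup B_N)\setminus S_i .
$$
These sets partition the vertices, $|X_i|=i$, and no edge joins $X_i$ to $Y_i$.

Building a graph along a smooth decomposition shows that an $n$-vertex graph of pathwidth at most $k$ has at most $kn$ edges, and that there are $O(((k+1)2^k)^n)$ such graphs up to isomorphism. Hence all series below have positive radius of convergence.

We will count graphs that carry extra data, such as tuples of distinguished vertices. The following rules hold in both settings.

**(C1)** If each member of a class can be given some extra data in at least one and at most $D$ ways, then adding the data multiplies the count by a factor between $1$ and $D$. Attaching a new distinguished vertex in a prescribed way shifts the index by one.

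**(C2)** Suppose that each $n$-vertex member of a class arises from an $n_1$-vertex member of a second class and an $n_2$-vertex member of a third class by identifying two distinguished tuples of $q\ge0$ distinct vertices. Suppose that the edges between distinguished vertices are then modified in one of at most $D$ ways. Then the first count is at most $D$ times the product of the other two.

For (C2) in the labelled setting, fix the labels on the tuple and distribute the remaining $n-q=(n_1-q)+(n_2-q)$ labels. The factorials cancel.

## 3. The composition scheme

Throughout this section $\mathcal A$, $k$ and $\mathcal G$ are as in Theorem 1.1. The class $\mathcal A$ contains all forests. It is closed under disjoint unions and under joining two components by an edge.

### 3.1. Links, beads and caps

A *link* of a connected graph in $\mathcal G$ is a bridge both of whose sides have pathwidth exactly $k$.

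A triple $(H,s,t)$ is *admissible* if $H\in\mathcal G$ is connected and has a path decomposition of width at most $k$ with $s$ in the first bag and $t$ in the last. We allow $s=t$. A *bead* is an admissible triple in which no bridge separates $s$ from $t$.

A *cap* is a pair $(H,s)$ with the following properties:

- $H\in\mathcal G$ is connected and has pathwidth exactly $k$;
- some decomposition of width $k$ has $s$ in its last bag;
- for every bridge of $H$, the side not containing $s$ has pathwidth less than $k$.

A *chain* is a sequence $(H_0,H_1,\dots,H_{m+1})$ with $m\ge0$, whose two outer entries are caps and whose other entries are beads. Its graph is formed by joining the consecutive distinguished vertices of neighbouring entries by $m+1$ new edges.

**Lemma 3.1.** *The graph of a chain belongs to $\mathcal G$, and its links are exactly the new edges. Every connected graph in $\mathcal G$ that has a link is the graph of a chain, and this chain is unique up to reversal.*

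*Proof.* A graph of pathwidth at most $k$ cannot contain three disjoint connected subgraphs of pathwidth $k$ such that any two are joined by a path avoiding the third. Indeed, among their three full bags one lies between the others, and this contradicts (P2). Call such a configuration a tripod.

Consider a chain. We concatenate decompositions of its entries, reversing that of the last cap and inserting a bag of size two for each new edge. This shows that its graph lies in $\mathcal G$. Each side of a new edge contains a cap, so the new edges are links. A bridge inside a cap is not a link, by definition. A bridge inside a bead has both terminals on the same side. If its other side had pathwidth $k$, then that side and the two caps would form a tripod. So there are no further links, which also proves uniqueness.

Now let $G\in\mathcal G$ be connected with at least one link, and fix a decomposition of width $k$. Deleting all links leaves components that the links join in a tree. If a component were incident with three links, their far sides would form a tripod. Hence this tree is a path.

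Let $H$ be an inner component. Let $s,t\in H$ be the ends of its two links, and let $G_-,G_+$ be their far sides. Choose full bags $B_i\subseteq G_-$ and $B_{i'}\subseteq G_+$, say with $i<i'$. By (P2), the graph $G-G_-$ meets only bags after $B_i$, and $G-G_+$ meets only bags before $B_{i'}$. Contract $G_-$ into $s$ and $G_+$ into $t$. The bags with indices $i,\dots,i'$ then show that $(H,s,t)$ is admissible. A bridge of $H$ separating $s$ from $t$ would be a link of $G$. So $(H,s,t)$ is a bead.

An outer component $H$ is a side of a link and therefore has pathwidth $k$. Contracting the other side into the end $s\in H$ of the link yields, in the same way, a decomposition with $s$ in the last bag. A bridge of $H$ that cuts off a subgraph of pathwidth $k$ from $s$ would be a link of $G$. So $(H,s)$ is a cap. ∎

Let $W$, $E$ and $R$ be the generating series of beads, of caps, and of connected graphs in $\mathcal G$ without a link. Lemma 3.1 gives
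$$
C(x)=R(x)+\frac12\,\frac{E(x)^2}{1-W(x)}+\frac12P(x). \tag{3.1}
$$
Here $P=0$ in the labelled setting. In the unlabelled setting $P$ counts the chains that are isomorphic to their reversal, so that
$$
P(x)\preceq \frac{E(x^2)\,(1+W(x))}{1-W(x^2)}. \tag{3.2}
$$

Stars with $s=t$ at the centre are beads, so $W(x)\succeq x+x^2$. Moreover $E\ne0$. To see this, take a tree of pathwidth $k$ and a vertex in the last bag of an optimal decomposition. Joining two copies of the tree at this vertex by an edge produces a link.

Let $Q$ be the generating series of vertex-rooted connected graphs in $\mathcal G$ with pathwidth less than $k$.

**Lemma 3.2.** *We have $xQ\preceq W$, $\;E\preceq(1+Q)W$ and $R\preceq(1+Q)^2W$.*

*Proof.* Join the root of a graph counted by $Q$ to a new vertex $v$, and add $v$ to all bags. This gives a bead with $s=t=v$, from which the rooted graph can be recovered. The first bound follows.

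If $(G,s,t)$ is admissible, then the bridges separating $s$ from $t$ cut $G$ into a row of graphs with two terminals each. All of them are beads, as we see by contracting the parts to the left and right into the terminals.

Suppose that $G$ has no link, and choose any $s,t$ for which $(G,s,t)$ is admissible. Take the last bead in the row for which the part to its left is empty or has pathwidth less than $k$. Since the next bridge, if there is one, is not a link, the part to the right is also empty or has pathwidth less than $k$. This proves the third bound.

For a cap, let $t$ be its distinguished vertex and take the last bead of the row. The part to its left is empty or has pathwidth less than $k$, by the definition of a cap. This proves the second bound. ∎

### 3.2. The three regimes

Up to the two caps, the sizes of the entries of a random chain form the Gibbs partition of the scheme $V(W(x))$ with $V(y)=1/(1-y)$. Let $\rho$ be the radius of convergence of $C$. By (3.1) we have $W(x)<1$ for $0<x<\rho$. Therefore
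$$
W(\rho)\le1\qquad\text{and}\qquad\rho<1 . \tag{3.3}
$$
Borrowing the names from [12, 13], there are three possibilities:

- the *convergent* regime, where $W(\rho)<1$;
- the *dilute* regime, where $W(\rho)=1$ and $W'(\rho)=\infty$;
- the *dense* regime, where $W(\rho)=1$ and $W'(\rho)<\infty$.

In the first two regimes $1/(1-W)$ grows more slowly than a simple pole. This is what Theorem 1.3 will exclude.

## 4. Excluding a tree forces a pole

In this section $\mathcal G$ and $\rho$ are as in Theorem 1.3. By [11], the members of $\mathcal G$ have pathwidth at most some $k$. In the unlabelled setting $\rho\le 1$. If $\rho=1$, the first assertion of the theorem is immediate, because then $c_n\ge1$ for all $n$. We therefore assume $\rho<1$ in that setting.

### 4.1. The critical pair

For $j,p\ge0$, let $\mathcal U_{j,p}$ be the class of pairs $(G,A)$ where $G\in\mathcal G$, $A$ is a tuple of $j$ distinct vertices, and $G-A$ is connected with pathwidth at most $p$. Let $U_{j,p}$ be its generating series and $\rho_{j,p}$ the radius of convergence.

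The component of $G$ that contains $G-A$ misses at most $j$ vertices. Hence $\rho_{j,p}\ge\rho$. Also $\rho_{0,k}=\rho$ and $\rho_{j,0}=\infty$. Let $p$ be minimal such that $\rho_{j,p}=\rho$ for some $j$, and then let $j$ be minimal with this property. We call $(j,p)$ the *critical pair* and keep it fixed. Note that $1\le p\le k$.

A *light piece* is a graph in $\mathcal G$ together with a tuple of at most $j+2p+1$ distinct vertices whose deletion leaves a graph of pathwidth less than $p$, or nothing. Let $\lambda_n$ be the counts of light pieces. Then
$$
\sum_n\lambda_nx^n\ \text{ has radius of convergence greater than }\rho. \tag{4.1}
$$

Indeed, a light piece whose tuple has length $q$ is determined by the edges inside the tuple and by a collection of members of $\mathcal U_{q,p-1}$ glued along it. Put $F(x)=x^{-q}U_{q,p-1}(x)$. Such collections are counted by $\exp F(x)$ in the labelled setting and by $\exp\sum_{i\ge1}F(x^i)/i$ in the unlabelled setting. Both series converge beyond $\rho$, because $\rho_{q,p-1}>\rho$, and because $\rho<1$ in the unlabelled setting.

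### 4.2. Locating the ends

The next lemma confines the possible ends of all decompositions to two light pieces. A connected subgraph is *heavy* if its pathwidth is $p$.

**Lemma 4.1.** *Let $Z$ be a connected graph with a smooth decomposition $(B_1,\dots,B_N)$ of width $p$. Let $\ell\le N$ be maximal such that the union of the first $\ell$ bags does not contain two disjoint heavy subgraphs. Define $r$ in the same way from the last bags. Then $\ell,r\ge1$, and the following hold.*

1. *Each of the two unions induces a graph that has pathwidth less than $p$ after deleting at most $p+1$ vertices.*
2. *If a vertex lies in the first or last bag of some decomposition of $Z$ of width at most $p$, then it lies in one of the first $\ell+1$ or the last $r+1$ bags of $(B_1,\dots,B_N)$.*

*Proof.* A heavy subgraph has at least $p+1$ vertices, so $\ell,r\ge1$.

The heavy subgraphs inside one of the two unions intersect pairwise. By (P1) and Helly's property for intervals, a single bag meets all of them. Deleting that bag proves the first claim.

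For the second claim, let $v$ be a vertex that lies in none of the stated bags. Then all bags containing $v$ have index strictly between $\ell+1$ and $N-r$. The first $\ell+1$ bags decompose the subgraph induced by their union. Hence there are disjoint heavy subgraphs $Z_1,Z_1'$ in this union with full bags $B_i\subseteq Z_1$ and $B_{i'}\subseteq Z_1'$, where $i<i'\le\ell+1$. By (P2), $Z_1$ meets only bags before $B_{i'}$. Symmetrically, we obtain a heavy subgraph $Z_2$ that meets only bags of index greater than $N-r$.

A path to $Z_1$ that starts at $v$ or in $Z_2$ must pass through $B_{i'}\subseteq Z_1'$ before it reaches $Z_1$. Thus $v$ and $Z_2$ both lie in the component of $Z-Z_1$ that contains $Z_1'$. By symmetry, $v$ and $Z_1$ lie in the same component of $Z-Z_2$.

Suppose that $v$ were in the first bag of some decomposition of width at most $p$. Of the full bags of $Z_1$ and $Z_2$ in that decomposition, one comes first, say that of $Z_1$. The component of $Z-Z_1$ containing $v$ and $Z_2$ would then meet this bag by (P1), which is impossible. Reversing the decomposition deals with the last bag. ∎

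### 4.3. Segments

A *segment* is a tuple $(G,A,S,S')$ with the following properties:

- $(G,A)\in\mathcal U_{j,p}$, and $G-A$ has more than $p$ vertices;
- each of $S$ and $S'$ is a tuple of $p$ distinct vertices;
- $G-A$ has a smooth decomposition of width $p$ with $S$ in the first bag and $S'$ in the last.

Given such a decomposition and $1\le i<N$, order $S_i$ arbitrarily. Since $G-A$ is connected, every component of the subgraph induced by $Y_i$ has a neighbour in $S_i$. Contract each component into such a neighbour. The result is a graph $G_1\in\mathcal G$ on $A\cup X_i\cup S_i$ that agrees with $G$ except for extra edges inside $A\cup S_i$. The bags $B_1,\dots,B_i$ show that $(G_1,A,S,S_i)$ is a segment. We call it a *left half*. A *right half* $(G_2,A,S_i,S')$ is defined symmetrically.

An isomorphism-closed family of segments is *hereditary* if it contains all halves of its members.

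**Proposition 4.2.** *Let $\mathcal S$ be a hereditary family of segments whose generating series has radius of convergence $\rho$. Let $u_n$ be the counts of the pairs $(G,A)$ that occur in members of $\mathcal S$. Then for all $M$*
$$
\sum_{n\le M}u_n\rho^n\ge cM-K .
$$

*Proof.* Let $m_n$ be the counts of $\mathcal S$, and put $q=j+p$. A segment is recovered by gluing its two halves along $(A,S_i)$ and correcting the edges inside this tuple. The index $i$ may be prescribed. Hence (C2) gives, for a fixed constant $K_0$,
$$
m_{q+i+i'}\le K_0\,m_{q+i}\,m_{q+i'}\qquad(i,i'\ge1).
$$
So the sequence $y_i=K_0m_{q+i}$ is submultiplicative. It follows that $y_i^{1/i}\ge\limsup_n y_n^{1/n}=1/\rho$ for every $i\ge 1$, that is,
$$
m_n\rho^n\ge c\qquad(n>q). \tag{4.2}
$$

It remains to forget $S$ and $S'$. For each isomorphism type of pair $(G,A)$ counted by $u_n$, fix one member of $\mathcal S$ above it and a smooth decomposition belonging to that member. Apply Lemma 4.1 to $Z=G-A$ and put $h=\max(\ell,r)$. By part 2 of the lemma, the pair admits at most $(2h+2p+2)^{2p}\le Kh^{2p}$ choices of $(S,S')$.

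We now bound the count of the pairs with a given value of $h$. By symmetry, suppose that $h=\ell$. If $h=N$, then part 1 of the lemma makes $G$ a light piece. If $h<N$, then it makes the subgraph induced by $A\cup X_h\cup S_h$ a light piece with $q+h$ vertices. Its tuple consists of $A$, of $S_h$, and of at most $p+1$ further vertices. The pair $(G,A)$ is recovered from this light piece and from a right half, which belongs to $\mathcal S$ and has $n-h$ vertices.

With the convention $m_q=1$, the count in question is therefore at most $K\lambda_{q+h}m_{n-h}$ in both cases. For every integer $L\ge1$ we obtain
$$
m_n\le KL^{2p}u_n+K\sum_{L<h\le n-q}h^{2p}\lambda_{q+h}\,m_{n-h},
$$
with $K$ independent of $L$.

By (4.1) we may fix $L$ so large that $K\sum_{h>L}h^{2p}\lambda_{q+h}\rho^h\le\frac12$. Multiplying by $\rho^n$ and summing over $q<n\le M$ gives
$$
\frac12\sum_{q<n\le M}m_n\rho^n\le KL^{2p}\sum_{n\le M}u_n\rho^n+\frac12\rho^q .
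$$
The claim now follows from (4.2). ∎

*Proof of Theorem 1.3.* The family of all segments is hereditary. For $n>j+p$, its $n$th count exceeds that of $\mathcal U_{j,p}$ by a factor between $1$ and $n^{2p}$. Hence its radius of convergence is $\rho$, and Proposition 4.2 applies to the counts $u_n$ of $\mathcal U_{j,p}$. If $j=0$, then $u_n\le c_n$ and the first assertion follows.

Suppose that $j\ge1$, and let $\varepsilon>0$. Consider the pairs in which some vertex of $A$ has degree less than $\varepsilon n$. Deleting that vertex shows that their count is at most
$$
j\sum_{i\le\varepsilon n}\binom ni\;[x^{n-1}]U_{j-1,p}(x).
$$
Since $\rho_{j-1,p}>\rho$, we may fix $\varepsilon$ so small that these counts, multiplied by $\rho^n$, are summable.

In the remaining pairs all vertices of $A$ have degree at least $\varepsilon n$. For $n>j/\varepsilon$ each of them has a neighbour outside $A$, so $G$ is connected. As $G$ has at most $kn$ edges, it has at most $2k/\varepsilon$ vertices of such degree. Hence $A$ can be chosen in a bounded number of ways. Writing $c_n^{\varepsilon}$ for the count of connected members of $\mathcal G$ with maximum degree at least $\varepsilon n$, we conclude that
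$$
\sum_{n\le M}c_n^{\varepsilon}\rho^n\ge cM-K\qquad\text{if } j\ge1. \tag{4.3}
$$
This proves the first assertion in all cases.

Summation by parts yields $C(\rho z)\ge cz/(1-z)-K$ for $0<z<1$, which is the second assertion.

Finally, suppose that $\mathcal G$ is closed under disjoint unions. Then $\sum_n g_nx^n\ge\exp C(x)$. If $c_n/g_n$ were bounded away from zero for large $n$, we would have $\exp C(x)\le K(1+C(x))$ for all $0<x<\rho$. This is impossible, as $C(x)\to\infty$. ∎

## 5. Enumeration and scaling limits

We return to the situation of Theorem 1.1. By (3.3), Section 4 applies to $\mathcal G$.

**Lemma 5.1.** *The series $Q,E,R,P$ are finite at $\rho$, and the scheme is in the dense regime. With $\mu=\rho W'(\rho)$ we have*
$$
c_n\rho^n\to a:=\frac{E(\rho)^2}{2\mu}>0 .
$$

*Proof.* The finiteness follows from (3.3), Lemma 3.2 and (3.2). Comparing (3.1) with Theorem 1.3 then gives $1-W(x)\le K(\rho-x)$ for $x<\rho$ close to $\rho$. Hence $W(\rho)=1$ and $W'(\rho)<\infty$.

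So $W(\rho z)$ is the probability generating function of a law on the positive integers that has mean $\mu$ and gives positive mass to $1$. By the renewal theorem [4], the coefficients of $1/(1-W(\rho z))$ tend to $1/\mu$. The coefficients of $E(\rho z)^2$, $R(\rho z)$ and $P(\rho z)$ are summable, so the limit follows from (3.1). ∎

*Proof of Theorem 1.2.* By Lemma 5.1, graphs without links make up a vanishing proportion of the connected $n$-vertex graphs. In the unlabelled setting the same holds for graphs whose chain is isomorphic to its reversal. Up to an error $o(1)$ in total variation, we may therefore replace $\mathsf C_n$ by the graph of a uniform $n$-vertex chain.

Give each isomorphism type of bead or cap the weight $1/|\mathrm{Aut}|$ in the labelled setting and the weight $1$ in the unlabelled setting. Here automorphisms are required to fix the distinguished vertices. Let $\mathsf E,\mathsf E'$ be caps and $\mathsf W_1,\mathsf W_2,\dots$ be beads, all independent. Each is drawn with probability proportional to its weight times $\rho$ raised to its number of vertices.

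Let $\mathcal E_n$ be the event that
$$
|\mathsf E|+|\mathsf W_1|+\dots+|\mathsf W_m|+|\mathsf E'|=n
$$
for some $m\ge 0$, which is then unique. Conditionally on $\mathcal E_n$, the chain $(\mathsf E,\mathsf W_1,\dots,\mathsf W_m,\mathsf E')$ has the law of a uniform $n$-vertex chain, up to isomorphism. As in Lemma 5.1, $\mathbb P(\mathcal E_n)\to1/\mu>0$.

Let $D_i$ be one plus the distance between the terminals of $\mathsf W_i$. Since $D_i\le|\mathsf W_i|$, its mean $\delta$ is finite. By the strong law of large numbers, almost surely
$$
\max_{l\le n}\Bigl|\sum_{i\le l}|\mathsf W_i|-\mu l\Bigr|=o(n)
\qquad\text{and}\qquad
\max_{l\le n}\Bigl|\sum_{i\le l}D_i-\delta l\Bigr|=o(n).
$$
These estimates remain true in probability after conditioning on $\mathcal E_n$. They imply that $m/n\to1/\mu$ and that all entries of the chain have $o(n)$ vertices.

Map each vertex of the entry $H_i$ to $i/(m+1)\in[0,1]$. A path between two entries must cross every link in between. Hence vertices of $H_i$ and $H_{i'}$ are at distance $\delta|i-i'|+o(n)$, uniformly. With $\kappa=\delta/\mu$, our map therefore distorts the metric $(\kappa n)^{-1}d_{\mathsf C_n}$ by $o(1)$. Its image becomes dense in $[0,1]$, and by the first estimate the image of the uniform measure converges to Lebesgue measure. This proves the theorem. ∎

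The proof also shows that
$$
\text{the maximum degree of }\mathsf C_n\text{ is }o(n)\text{ in probability.} \tag{5.1}
$$

To count disconnected graphs we need more than a finite mean. The next lemma provides exponential tails.

**Lemma 5.2.** *The radius of convergence of $W$ is greater than $\rho$.*

*Proof.* We first show that the critical pair of $\mathcal G$ is $(0,k)$. By (5.1) and Lemma 5.1 we have $c_n^\varepsilon\rho^n\to0$ for each $\varepsilon>0$. In view of (4.3), this forces $j=0$. If we had $p<k$, then Proposition 4.2 applied to all segments would give $Q(\rho)=\infty$, contrary to Lemma 5.1.

Segments are therefore triples $(G,S,S')$ of width $k$. Let $\mathcal S$ be the family of those in which no single edge lies on all paths from $S$ to $S'$.

This family is hereditary. Follow a path from $S$ to $S'$ until it first reaches $S_i$. The initial part obtained in this way is a path from $S$ to $S_i$ in the left half. An edge on all such paths of the left half would thus lie on all paths from $S$ to $S'$ in $G$. The same argument applies to the right half.

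The graph $G$ of a member of $\mathcal S$ has no link. Suppose that it had one. Name the sides $G_-$ and $G_+$ so that, in a decomposition belonging to the segment, a full bag of $G_-$ precedes a full bag of $G_+$. By (P2), $G_+$ misses the first bag and $G_-$ misses the last. Then $S\subseteq G_-$ and $S'\subseteq G_+$, so the link lies on all paths from $S$ to $S'$, a contradiction.

By (P3), each bead with more than $k$ vertices gives a member of $\mathcal S$ in which $s$ and $t$ are the first entries of $S$ and $S'$. So the radius of convergence of $\mathcal S$ is at most that of $W$, and it is at least $\rho$. If the radius of $W$ were equal to $\rho$, then Proposition 4.2 would apply to $\mathcal S$ and give $R(\rho)=\infty$. This contradicts Lemma 5.1. ∎

*Proof of Theorem 1.1.* By Lemmas 5.2 and 3.2, the series $W$, $E$ and $R$ are analytic in a disc of radius greater than $\rho$. So is $P$, by (3.2) and $\rho<1$. Since $W$ has non-negative coefficients and a positive linear coefficient, the only zero of $1-W$ with $|x|\le\rho$ is the simple zero $x=\rho$. Hence (3.1) shows that
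$$
C(x)-\frac{a}{1-x/\rho}
$$
is analytic in a disc of radius greater than $\rho$. This proves the formula for $c_n$.

A graph belongs to $\mathcal G$ exactly when all its components do. Hence $\sum_n g_nx^n$ equals $\exp C(x)$ in the labelled setting and $\exp\sum_{i\ge1}C(x^i)/i$ in the unlabelled setting. In both cases it has the form
$$
f(x)\exp\Bigl(\frac{a}{1-x/\rho}\Bigr),
$$
where $f$ is analytic in a disc of radius greater than $\rho$ and $f(\rho)>0$.

Perron's formula for the Laguerre polynomials $L_n^{(-1)}(-a)$, see [14, Thm. 8.22.3], states that
$$
[z^n]\exp\Bigl(\frac a{1-z}\Bigr)\sim\frac{a^{1/4}e^{a/2}}{2\sqrt\pi}\,n^{-3/4}e^{2\sqrt{an}} .
$$
Consecutive terms of this sequence have ratio tending to $1$. Multiplying the series by $f(\rho z)$ therefore multiplies its coefficients asymptotically by $f(\rho)$, see [5, Thm. VI.12]. This proves the formula for $g_n$, with $b=f(\rho)a^{1/4}e^{a/2}/(2\sqrt\pi)$. ∎

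*Proof of Theorem 1.4.* Put $\hat c_m=c_m\rho^m$, $\hat g_m=g_m\rho^m$ and $\eta=\sqrt{a/n}$. Let $X$ be the number of components with more than $M$ vertices. Its $q$th factorial moment is
$$
\mathbb E[(X)_q]=\sum_{\substack{m_1,\dots,m_q>M\\ m=m_1+\dots+m_q\le n}}\hat c_{m_1}\cdots\hat c_{m_q}\,\frac{\hat g_{n-m}}{\hat g_n}.
$$
By Theorem 1.1, the last ratio equals $(1+o(1))e^{-\eta m}$ uniformly for $m\le n^{2/3}$. By concavity of the square root, it is at most $Kne^{-\eta m}$ for all $m\le n$. The terms with $m>n^{2/3}$ thus contribute $o(1)$, and
$$
\mathbb E[(X)_q]=(1+o(1))\Bigl(\sum_{m>M}\hat c_me^{-\eta m}\Bigr)^q+o(1).
$$

For $M=0$ the sum in brackets is asymptotic to $\sqrt{an}$. The cases $q=1,2$ and Chebyshev's inequality give the claim about $N_n$.

For $M=\eta^{-1}(y+\frac12\log(an))$ the sum tends to $e^{-y}$. Hence $X$ converges in distribution to a Poisson variable with this mean, and $\mathbb P(X=0)\to\exp(-e^{-y})$. ∎

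## 6. Position in the phase diagram

### 6.1. The dense regime

For $k=1$ the beads and caps are stars. In the labelled setting $W(x)=xe^x$ and $E(x)=x(e^x-1)$, so that
$$
\rho e^\rho=1\qquad\text{and}\qquad a=\frac{(1-\rho)^2}{2(1+\rho)}.
$$
In the unlabelled setting $W(x)=x/(1-x)$ and $E(x)=x^2/(1-x)$. This gives $\rho=1/2$ and $a=1/16$, in agreement with the count of caterpillars by Harary and Schwenk [6]. For general $k$ our proof expresses the constants in terms of beads and caps, but it does not give closed forms for them.

### 6.2. The dilute regime

The dense regime depends on the bound on the pathwidth. If we drop this bound for labelled forests, then the beads are all rooted trees. Now $W$ is the tree function $T(x)=xe^{T(x)}$, and $1/(1-T)$ is Joyal's scheme for doubly rooted trees [7]. It is dilute, since $T(1/e)=1$ and $T'(1/e)=\infty$. The series of unrooted trees converges at $1/e$, so the hypothesis of Theorem 1.3 cannot be omitted.

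Critical compositions with $T$ also produce the logarithmic and inverse square root singularities found in [2]. The logarithmic one leads to Poisson–Dirichlet component sizes. Theorem 1.3 shows that singularities of these orders occur only in classes that contain every tree.

### 6.3. Stronger singularities

Theorem 1.3 has no matching upper bound. Consider the labelled graphs that become a disjoint union of paths after deleting at most one vertex. This class is minor-closed and has pathwidth at most two. Its connected members, with such a vertex marked, have generating series
$$
x\exp\bigl(\Pi(2x)-\Pi(x)\bigr),\qquad \Pi(x)=x+\frac{x^2}{2(1-x)} .
$$
Hence $c_n2^{-n}$ grows faster than any power of $n$. We leave open the exact asymptotics for arbitrary minor-closed classes that miss a tree.
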